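\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mld}{mld}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
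\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[Log canonical centers and multiplier ideals]{On the universality of log canonical centers and multiplier ideals in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic $p>0$, whether a scheme occurs as the non-klt locus of a log canonical pair on an open subset of affine space depends only on its perfection. Every purely inseparable image of a smooth variety is therefore locally a minimal log canonical center on a smooth variety. Such centers can be normal without being log canonical or Cohen--Macaulay, and in dimension one they are exactly the unibranch curves. We also prove that an ideal becomes a multiplier ideal after adjoining variables if and only if it is integrally closed, which is false in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

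Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth variety over $k$, and let $\Delta\geq 0$ be a $\Q$-divisor such that $(X,\Delta)$ is log canonical (lc). Let $Y$ be a minimal lc center of the pair. In characteristic zero, Kawamata's adjunction theorems \cite{Kaw97,Kaw98} (see also \cite{FG12}) say the following:
\begin{enumerate}
\item $Y$ is normal and Cohen--Macaulay;\label{intro:normal}
\item locally on $Y$ there is a boundary $B$ such that $(Y,B)$ is klt.\label{intro:klt}
\end{enumerate}
Moreover the non-klt locus, which is the union of all lc centers, is seminormal \cite{Amb11}. In characteristic $p$, Schwede proved analogues of (\ref{intro:normal}) and (\ref{intro:klt}) for centers of $F$-purity \cite{Sch09}. Polstra, Simpson and Tucker \cite{PST23} developed $F$-pure adjunction and its inversion along a divisor with no restriction on the index. Both works take log canonical adjunction as their model. One would like to know how much of the model itself holds in characteristic $p$, that is, which singularities can occur on lc centers when the pair is not $F$-pure.

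Our first theorem says that the answer is invariant under universal homeomorphisms. Let $Y$ be a nonempty reduced affine $k$-scheme of finite type, and let $\cS$ be a finite set of closed subvarieties of $Y$ that includes its irreducible components. We call $(Y,\cS)$ \emph{realizable} if there are a closed embedding $Y\subseteq\A^n$, an open neighborhood $U$ of $Y$, and a $\Q$-divisor $\Delta\geq0$ such that $(U,\Delta)$ is lc and its lc centers are exactly the members of $\cS$.

\begin{Theoremx}[Theorem~\ref{thm:invariance}]\label{main:invariance}
Let $\nu\colon Y'\to Y$ be a universal homeomorphism of reduced affine $k$-schemes of finite type. Then $(Y',\cS')$ is realizable if and only if $(Y,\nu(\cS'))$ is realizable.
\end{Theoremx}

Thus, if the ambient dimension is unrestricted, being an lc center imposes conditions only on the perfection of $Y$. This produces a large class of centers in every dimension and a complete description in dimension one.

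\begin{Theoremx}[Corollaries~\ref{cor:sandwich} and~\ref{cor:curves}]\label{main:centers}\leavevmode
\begin{enumerate}
\item Let $Y$ be a variety that receives a universal homeomorphism from a smooth variety. Locally, $Y$ is the only lc center of an lc pair on a smooth variety. Locally, it is also the only lc center of a normal lc hypersurface with no boundary.
\item The germ of an irreducible curve is a minimal lc center of an lc pair on a smooth variety if and only if it is unibranch.
\item Every reduced curve singularity is, \'etale locally, the non-klt locus of an lc pair on a smooth variety.
\end{enumerate}
\end{Theoremx}

\noindent
For instance, every reduced hypersurface $z^p=f(x_1,\dots,x_d)$ is a minimal lc center on $\A^{(2p-1)d+1}$. So (\ref{intro:klt}) fails in every characteristic, even for normal Gorenstein centers and even with ``lc'' in place of ``klt''. Normal centers also need not be Cohen--Macaulay. See Examples~\ref{ex:nonlc} and~\ref{ex:nonCM}.

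For pairs that are not lc, the non-klt locus has the scheme structure given by the multiplier ideal. Multiplier ideals are integrally closed, and on a smooth surface the converse holds locally \cite{LW03,FJ05}. In characteristic zero, Lazarsfeld and Lee \cite{LL07} showed that the converse fails in higher dimension because of restrictions on syzygies. Their obstruction survives any enlargement of the ambient affine space (Example~\ref{ex:LL}). In characteristic $p$, no obstruction other than integral closure survives.

\begin{Theoremx}[Theorem~\ref{thm:multiplier}]\label{main:multiplier}
A nonzero proper ideal $\fa\subseteq k[x_1,\dots,x_n]$ is integrally closed if and only if there are an integer $N$ and a $\Q$-divisor $\Delta\geq0$ on $\A^{n+N}=\Spec k[x,z]$ with
\[
\cJ(\A^{n+N},\Delta)=(\fa,z_1,\dots,z_N).
\]
In particular, every reduced affine $k$-scheme of finite type is cut out by a multiplier ideal in some affine space.
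\end{Theoremx}

The constructions start from the pinch point $w^2=sy^2$ in characteristic $2$. In \cite[Example~8.4]{Sch09} and \cite{PST23} it shows that $F$-pure inversion of adjunction cannot be tested on the normalization of a divisor. We find a substitute for it in every characteristic. We then prove that adding this boundary has exactly the same effect on log discrepancies as extracting a $p$-th root of $s$ (Lemma~\ref{lem:key}). No resolution of singularities is used.

Pathological centers on singular ambient varieties are known. Cascini and Tanaka \cite{CT19} and Bernasconi \cite{Ber19} constructed non-normal plt centers. Koll\'ar \cite{Kol23} and Arvidsson and Posva \cite{AP23} constructed lc centers that fail weak normality or seminormality. On the positive side, minimal lc centers of threefolds are normal when $p>5$ \cite{AP23}. On $\Q$-factorial klt threefolds they are normal up to universal homeomorphism for every $p$, by Hacon and Witaszek \cite{HW19}. Theorem~\ref{main:invariance} shows that statements valid in all dimensions must take this last form. Theorem~\ref{main:multiplier} may be compared with the theorem of Musta\c{t}\u{a} and Yoshida that every ideal of $k[x_1,\dots,x_n]$ is a test ideal \cite{MY09}. Our ambient dimensions grow with $p$, and we do not classify the centers of dimension at least two. These limits are discussed in Section~\ref{subsec:closing}.

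\section{Representing inseparable covers by boundaries}\label{sec:covers}

The goal of this section is Theorem~\ref{thm:represent}. We begin with the example that motivates it.

\begin{example}[Characteristic two]\label{ex:pinch}
Let $p=2$ and $D=\Div(w^2-sy^2)\subseteq\A^4_{s,z,w,y}$. The normalization of $D$ is $\A^3_{t,z,y}$, with $s=t^2$ and $w=ty$, and the different is the plane $y=0$. This plane maps inseparably onto the singular locus $\A^2_{s,z}$ of $D$. The divisor $\frac12\Div(z^2-s^3)$ pulls back to the smooth surface $z=t^3$. Adjunction therefore suggests that the cuspidal curve $\{z^2=s^3,\ w=y=0\}$ is a minimal lc center of $D+\frac12\Div(z^2-s^3)$. Lemmas~\ref{lem:key} and~\ref{lem:descent} confirm this.
\end{example}

We fix some conventions. Let $K$ be a finitely generated field over $k$ of transcendence degree $n$. A valuation on $K$ is \emph{divisorial} if it equals $v=c\cdot\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on a normal model of $K$. Its restriction to a subfield containing $k$ is divisorial or trivial. It extends uniquely to a finite purely inseparable extension of $K$, the extension is divisorial, and we use the same letter for it. For a nonzero $\eta\in\Omega^n_{K/k}$ put
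\[
v(\eta)=c\,(1+\ord_E\eta),
\]
and put $v(\eta)=0$ if $v$ is trivial. We set $v(0)=\infty$.

If $v$ has a center on a smooth model $X$, its log discrepancy is $A_X(v)=v(\eta)$, where $\eta$ generates $\omega_X$ at the generic point of that center. A pair $(X,\Delta)$ is lc if $A_X(v)\geq v(\Delta)$ for every divisorial $v$ with a center on $X$. The divisorial valuations giving equality are the \emph{lc places}, and their centers are the \emph{lc centers}. These notions are compatible with \'etale maps; see \cite[Chapter~2]{Kol13}.

An \emph{adapted system} for a divisorial valuation $v$ consists of a uniformizer and $n-1$ units whose residues form a $p$-basis of the residue field. If $z_1,\dots,z_n$ is adapted, then the $dz_i$ are a basis of $\Omega_{\cO_v/k}$, so
\[
v(\dlog z_1\wedge\dots\wedge\dlog z_n)=0.
\]
For arbitrary $h_i\in K^\times$, each $\dlog h_i$ is an $\cO_v$-linear combination of the $\dlog z_j$. Hence
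\begin{equation*}
v(\dlog h_1\wedge\dots\wedge\dlog h_n)\geq0. \tag{$*$}
\end{equation*}

\begin{lemma}\label{lem:relative}
Let $K\subseteq L$ be finitely generated fields over $k$, and let $m$ be the transcendence degree of $L/K$. Let $\eta$ be a nonzero top form on $K$ and let $h_1,\dots,h_m\in L^\times$.
\begin{enumerate}
\item If $v$ is divisorial on $L$ and $v'=v|_K$, then $v(\eta\wedge\dlog h_1\wedge\dots\wedge\dlog h_m)\geq v'(\eta)$.\label{rel:ineq}
\item Suppose that $L=K(h_1,\dots,h_m)$, that $v'$ is divisorial on $K$, and that $b_1,\dots,b_m\in v'(K^\times)$. Then the \emph{monomial extension}
\[
v\Big(\sum_\alpha c_\alpha h^\alpha\Big)=\min_\alpha\,\big(v'(c_\alpha)+\alpha\cdot b\big)
\]
is divisorial, and equality holds in (\ref{rel:ineq}).\label{rel:eq}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be adapted for $v'$, or a $p$-basis of $K$ if $v'$ is trivial. Then $\eta=a\dlog z_1\wedge\dots\wedge\dlog z_n$ with $v'(a)=v'(\eta)$, and (\ref{rel:ineq}) follows from $(*)$. For (\ref{rel:eq}), divide each $h_i$ by a power of the uniformizer among the $z_j$ so that it becomes a unit. This does not change the form. The residues of these units are algebraically independent over the residue field of $v'$ and generate that of $v$. Hence $v$ is divisorial, and these units together with the $z_j$ are adapted for it.
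\end{proof}

The next lemma is a valuative form of the ramification formula for quotients by a derivation \cite{RS76,Eke87}. Posva \cite{Pos23} uses that formula in a similar way to compare discrepancies. We give a proof because we need to know when equality holds.

\begin{lemma}\label{lem:inseparable}
Let $L$ be a finitely generated field over $k$ of transcendence degree $n$. Let $L'=L(\sigma)$ with $u=\sigma^p\in L\smallsetminus L^p$, and let $D$ be the $L$-derivation of $L'$ with $D\sigma=\sigma$. For every divisorial valuation $v$ and every $\alpha\in\Omega^{n-1}_{L/k}$,
\[
v(\dlog u\wedge\alpha)\geq v(\dlog\sigma\wedge\alpha),
\]
where the left side is computed on $L$ and the right side on $L'$. Equality holds if $v(Dh)\geq v(h)$ for all $h\in L'$.
\end{lemma}

\begin{proof}
Let $\cO\subseteq\cO'$ be the valuation rings and $\kappa\subseteq\kappa'$ their residue fields. The ring $\cO'$ is finite over $\cO$, so either the ramification index or $[\kappa':\kappa]$ equals $p$, and the other equals $1$. We choose $y\in L'$ and $z_2,\dots,z_n\in L$ as follows.

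In the ramified case, let $y$ be a uniformizer of $\cO'$ and let the $z_j$ lift a $p$-basis of $\kappa=\kappa'$. In the other case, let $y$ be a unit with $\kappa'=\kappa(\bar y)$ and let $z_2$ be a uniformizer of $\cO$. Since $\bar y^p\notin\kappa^p$, we can choose $z_3,\dots,z_n$ so that $\bar y^p,\bar z_3,\dots,\bar z_n$ is a $p$-basis of $\kappa$. Then $\bar y,\bar z_3,\dots,\bar z_n$ generate $\kappa'$ over $\kappa'^{\,p}$, so they are a $p$-basis of $\kappa'$.

Put $z=y^p$ and $\beta=\dlog z_2\wedge\dots\wedge\dlog z_n$. In both cases $z,z_2,\dots,z_n$ is adapted on $L$ and $y,z_2,\dots,z_n$ is adapted on $L'$. Also $v(\sum_{i<p}a_iy^i)=\min_i v(a_iy^i)$ for all $a_i\in L$. Write $\sigma=\sum_{i<p}a_iy^i$ and set
\[
c=\sigma^{-1}\sum_{i<p} ia_iy^i,
\]
so that $v(c)\geq0$. Write $\alpha=J\beta+dz\wedge\gamma$ with $J\in L$. On $L$ we have $u=\sum a_i^pz^i$, so $\dlog u=c^p\dlog z$. On $L'$ we have $dz=0$, so each $da_i$ lies in the span of $dz_2,\dots,dz_n$. It follows that
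\[
\dlog u\wedge\alpha=c^pJ\,\dlog z\wedge\beta,\qquad
\dlog\sigma\wedge\alpha=cJ\,\dlog y\wedge\beta .
\]
The two values are $pv(c)+v(J)$ and $v(c)+v(J)$, which gives the inequality. Finally, $D\sigma=\sigma$ means that $c\cdot Dy/y=1$. If $v(Dy)\geq v(y)$, this forces $v(c)=0$.
\end{proof}

By a \emph{partial Frobenius} we mean a map $\pi\colon X'=\A^n\to X=\A^n$ that raises each coordinate to a power $p^{e_i}$, with $e_i\geq0$. A valuation $v$ on $k(X\times\A^N)$ \emph{induces} a valuation $v'$ on $k(X')$, obtained by restricting to $k(X)$ and then extending. We say that a $\Q$-divisor $\Gamma\geq0$ on $X\times\A^N$ \emph{represents} $\pi$ if the following hold.
\begin{enumerate}
\item[(R1)] Every divisorial $v$ with a center on $X\times\A^N$ satisfies
\[
A_{X\times\A^N}(v)-v(\Gamma)\geq A_{X'}(v').
\]
\item[(R2)] Let $v'$ be divisorial with a center on $X'$, and let $b>0$. Then $v'$ is induced by a divisorial $v$ that gives equality in (R1) and takes a value at least $b$ on each coordinate of $\A^N$.
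\end{enumerate}
For example, Lemma~\ref{lem:relative} shows that the sum of the coordinate hyperplanes of $\A^N$ represents the identity map.

Every $\Q$-divisor on $X'$ is the pullback of a unique $\Q$-divisor on $X$, because $\Div(f)=\frac1q\Div(f^q)$. Valuations take the same value on the two divisors, and we identify them. We also suppress pullbacks along projections.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $\pi\colon X'=\Spec k[t,x]\to X=\Spec k[s,x]$ be given by $s=t^p$, where $x=(x_2,\dots,x_n)$. Then $\pi$ is represented by
\[
\Gamma=\frac2p\sum_{j=1}^{p-1}\Div\big(w_j^p-sy_j^p\big)\quad\text{on}\quad X\times\A^{2(p-1)}_{w,y}.
\]
\end{lemma}

\begin{proof}
Let $L=k(s,x,w,y)$ and $L'=L(t)$. Put $\omega_j=w_j/y_j$ and $\sigma_j=\omega_j-t$. Fix a divisorial valuation $v$, write $A(v)=A_{X\times\A^{2(p-1)}}(v)$, and put $b_j=v(\sigma_j)$. After renumbering we may assume that $b_1\geq b_j$ for all $j$. Since $w_j^p-sy_j^p=(y_j\sigma_j)^p$,
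\begin{equation}\label{eq:Gamma}
v(\Gamma)=2\sum_j v(y_j)+2\sum_j b_j.
\end{equation}
Let $u=\sigma_1^p=\omega_1^p-s\in L$ and
\[
\alpha=dx_2\wedge\dots\wedge dx_n\wedge\bigwedge_j(d\omega_j\wedge\dlog y_j).
\]
We have $du=-ds$ and $dw_j\wedge dy_j=y_j^2\,d\omega_j\wedge\dlog y_j$. So the standard volume form of $X\times\A^{2(p-1)}$ is $\pm u\big(\prod_j y_j^2\big)\dlog u\wedge\alpha$. By Lemma~\ref{lem:inseparable},
\begin{equation}\label{eq:first}
A(v)\geq pb_1+2\sum_j v(y_j)+v(\dlog\sigma_1\wedge\alpha).
\end{equation}
On $L'$ we have $d\omega_j=d\sigma_j+dt$, and therefore
\[
\dlog\sigma_1\wedge\alpha=\pm\Big(\prod_{j\geq2}\sigma_j\Big)\,dt\wedge dx_2\wedge\dots\wedge dx_n\wedge\bigwedge_j(\dlog\sigma_j\wedge\dlog y_j).
\]
Lemma~\ref{lem:relative}, applied to $k(X')\subseteq L'$, gives
\begin{equation}\label{eq:second}
v(\dlog\sigma_1\wedge\alpha)\geq\sum_{j\geq2}b_j+A_{X'}(v').
\end{equation}
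There are exactly $p-2$ indices $j\geq2$. Combining \eqref{eq:Gamma}, \eqref{eq:first} and \eqref{eq:second}, we obtain
\[
A(v)-v(\Gamma)\geq A_{X'}(v')+(p-2)b_1-\sum_{j\geq2}b_j
=A_{X'}(v')+\sum_{j\geq2}(b_1-b_j).
\]
This proves (R1).

For (R2), fix $v'$. Multiplying $\partial/\partial t$ by a high power of a uniformizer gives a derivation that preserves $\cO_{v'}$ and its maximal ideal. So there is a constant $C$ with $v'(\partial h/\partial t)\geq v'(h)-C$ for all $h\in k(X')$. Increase $b$ so that $b\geq C$ and $b$ lies in the value group of $v'$. The $\sigma_j$ and $y_j$ are algebraically independent generators of $L'$ over $k(X')$. Let $v$ be the monomial extension of $v'$ giving each of them the value $b$. Then $v(w_j)=v\big(y_j(\sigma_j+t)\big)\geq b$, all the $b_j$ are equal, and \eqref{eq:second} is an equality.

The $L$-derivation with $D\sigma_1=\sigma_1$ satisfies $Dt=-\sigma_1$. In the coordinates $t,x,\sigma,y$ it is
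\[
D=\sigma_1\Big(\sum_j\frac{\partial}{\partial\sigma_j}-\frac{\partial}{\partial t}\Big).
\]
By the choice of $b$, we have $v(Dh)\geq v(h)$ for $h\in k(X')[\sigma,y]$. The same holds for quotients of such elements. Hence \eqref{eq:first} is an equality as well, and $v|_L$ satisfies (R2).
\end{proof}

\begin{theorem}\label{thm:represent}
Every partial Frobenius $\pi\colon X'\to X$ of degree $p^e$ is represented by a divisor on $X\times\A^{2(p-1)e}$.
\end{theorem}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Factor $\pi$ as $X'\to X''\to X$, where the second map has degree $p$. Let $\Gamma''$ on $X''\times\A^N$ represent the first map. By Lemma~\ref{lem:key}, the map $X''\times\A^N\to X\times\A^N$ is represented by a divisor $\Gamma_1$ on $W=X\times\A^{N+2(p-1)}$. Put $\Gamma=\Gamma_1+\Gamma''$. If $v$ on $W$ induces $v''$ on $X''\times\A^N$, then
\[
A_W(v)-v(\Gamma)\geq A_{X''\times\A^N}(v'')-v''(\Gamma'')\geq A_{X'}(v').
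\]
This is (R1). Applying (R2) to each of the two maps gives (R2) for $\pi$.
\end{proof}

\section{Log canonical centers along a universal homeomorphism}\label{sec:centers}

In this section we prove Theorem~\ref{main:invariance} and the first part of Theorem~\ref{main:centers}. We first relax the definition of realizability.

\subsection{Tie breaking}
Let $Y\subseteq\A^n$ be closed and let $U$ be an open neighborhood of $Y$. An lc pair $(U,\Delta)$ with $\Delta\geq0$ \emph{weakly realizes} $(Y,\cS)$ if the lc centers \emph{contained in $Y$} are exactly the members of $\cS$. The usual way of removing the other centers needs a log resolution. Here we can move the divisor instead.

\begin{lemma}\label{lem:tie}
If $(Y,\cS)$ is weakly realized in $\A^n$, then it is realizable in $\A^n$.
\end{lemma}

\begin{proof}
Write $\Delta=\frac1m\Div(f)$ with $f$ a polynomial, and let $I$ be the ideal of $Y$. For each $Z\in\cS$ choose an lc place $v_Z$ with center $Z$. Choose $M\geq2$ such that $Mv_Z(I)>v_Z(f)$ for all $Z$.

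For $h\in I^M$ and $c\in k^n$, the map $\theta(x)=x+h(x)c$ is the identity on $Y$ and is \'etale along $Y$. So $\frac1m\Div(f\circ\theta)$ is lc near $Y$. Since $f\circ\theta-f\in I^M$, every $v_Z$ is an lc place of this divisor.

Given a closed point $x\notin Y$, we can choose $h$ with $h(x)=1$ and then $c$ with $f(x+c)\neq0$. Hence there are finitely many such maps $\theta_1=\mathrm{id},\theta_2,\dots,\theta_l$ for which all common zeros of the $f\circ\theta_i$ lie in $Y$. Shrink $U$ so that each $\frac1m\Div(f\circ\theta_i)$ is lc on $U$, and let $\Delta_1$ be their average. Then $(U,\Delta_1)$ is lc, and its lc places are the lc places common to these $l$ divisors. They include the $v_Z$. Each of them is an lc place of $\Delta$ with center in $Y$, so its center belongs to $\cS$.
\end{proof}

\subsection{Descent of centers}

\begin{lemma}\label{lem:descent}
Let $\Gamma$ on $X\times\A^N$ represent a partial Frobenius $\pi\colon X'\to X$. Suppose that $(U',\Delta)$ weakly realizes $(Y',\cS')$ in $X'$. Then $(\pi(U')\times\A^N,\Gamma+\Delta)$ weakly realizes the reduced scheme $\pi(Y')\times\{0\}$ with the subvarieties $\pi(Z)\times\{0\}$ for $Z\in\cS'$.
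\end{lemma}

\begin{proof}
For a divisorial $v$ with a center on $\pi(U')\times\A^N$, property (R1) gives
\[
A_{X\times\A^N}(v)-v(\Gamma+\Delta)\geq A_{X'}(v')-v'(\Delta)\geq0.
\]
So the pair is lc. Let $v$ be an lc place whose center lies in $\pi(Y')\times\{0\}$. The center $Z$ of $v'$ lies in $Y'\neq X'$, so $v'$ is nontrivial. Thus $v'$ is an lc place of $\Delta$ and $Z\in\cS'$. The center of $v$ projects dominantly to $\pi(Z)$, so it equals $\pi(Z)\times\{0\}$. Conversely, (R2) lifts an lc place with center $Z\in\cS'$ to an lc place with center $\pi(Z)\times\{0\}$.
\end{proof}

\begin{theorem}\label{thm:invariance}
Let $\nu\colon Y'\to Y$ be a universal homeomorphism of reduced affine $k$-schemes of finite type. Then $(Y',\cS')$ is realizable if and only if $(Y,\nu(\cS'))$ is realizable.
\end{theorem}

\begin{proof}
Write $Y=\Spec R$ and $Y'=\Spec R'$. Then $R\subseteq R'$ is finite, and $R'^{\,q}\subseteq R$ for some power $q$ of $p$ \cite[Proposition~6.6]{Kol97}.

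Suppose that $(Y',\cS')$ is realized using an embedding $\iota\colon Y'\to\A^m$. Choose algebra generators $t_1,\dots,t_a$ of $R'$ and $x_1,\dots,x_b$ of $R$. They give a second closed embedding $j=(t,x)\colon Y'\to\A^{a+b}$. Apply Lemma~\ref{lem:descent} to the identity of $\A^m$, represented by the coordinate hyperplanes of $\A^{a+b}$. It shows that $(Y',\cS')$ is weakly realized under the embedding $(\iota,0)$ into $\A^m\times\A^{a+b}$.

Choose polynomial maps $F$ and $G$ with $F\circ\iota=j$ and $G\circ j=\iota$. The automorphism $(\xi,\zeta)\mapsto(\xi,\zeta+F(\xi))$ followed by $(\xi,\zeta)\mapsto(\xi-G(\zeta),\zeta)$ carries $(\iota,0)$ to $(0,j)$. So $(Y',\cS')$ is weakly realized under $(0,t,x)$.

Let $\pi$ raise the $t$-coordinates to the $q$-th power. Then $\pi\circ(0,t,x)$ is the composite of $\nu$ with the closed embedding $(0,t^q,x)$ of $Y$. By Theorem~\ref{thm:represent} and Lemma~\ref{lem:descent}, $(Y,\nu(\cS'))$ is weakly realized. By Lemma~\ref{lem:tie} it is realizable.

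For the converse, $\Spec R^{1/q}$ is the conjugate of $Y$ by an automorphism of $k$. If $Y$ is realizable, then so is this conjugate, with the corresponding subvarieties. Now apply the first part to the universal homeomorphism $\Spec R^{1/q}\to Y'$.
\end{proof}

\subsection{Integral boundaries}
The coefficients of $\Gamma$ have $p$ in the denominator when $p$ is odd. This is not the source of the phenomenon, since the boundary can always be replaced by a normal Cartier divisor.

\begin{theorem}\label{thm:hypersurface}
Let $(Y,\cS)$ be realizable. Then there are an open subset $V$ of an affine space, a normal prime divisor $H\subseteq V$, and a closed embedding $Y\subseteq H$ such that $(V,H)$ is lc and its lc centers are $H$ and the members of $\cS$. Moreover $H$ is lc, and its lc centers are the members of $\cS$.
\end{theorem}

\begin{proof}
Let $(U,\frac1m\Div(f))$ realize $(Y,\cS)$, where $U\subseteq\A^n_x$. Replacing $(f,m)$ by $(f^6,6m)$, we may assume that $m\geq6$. We may also assume that $df\neq0$: otherwise multiply $f$ by $1+h$, where $h$ vanishes on $Y$ and $dh\neq0$, and shrink $U$.

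Put $M=m-1$. A general form $g(u_1,\dots,u_M)$ of degree $m$ has a Hessian matrix of rank at least $2$ at every nonzero point. Indeed, at $(0,\dots,0,1)$ the upper left block of size $M-1$ is an arbitrary symmetric matrix, or an arbitrary alternating one if $p=2$. That it have rank at most $1$ is a condition of codimension $\binom{M-1}{2}>M-1=\dim\mathbb{P}^{M-1}$. Fix such a form, and set
\[
V=U\times\A^M,\qquad F=f(x)+g(u),\qquad H=\Div(F).
\]
Let $v$ be divisorial with a center on $V$. Let $v'$ be its restriction to $k(U)$ and let $e=\min_iv(u_i)$. We claim that
\begin{equation}\label{eq:hyp}
A_V(v)-v(F)\geq A_U(v')-e.
\end{equation}
Write $g_i$ and $g_{ij}$ for the partial derivatives of $g$, so that $v(g_{ij})\geq(m-2)e$. A symmetric bilinear form of rank at least $2$ is nondegenerate on a general plane. Apply this to the Hessian at the center of $v$ on $\mathbb{P}^{M-1}$. After a $k$-linear change of the $u_i$, we get $v(g_{11}g_{22}-g_{12}^2)=2(m-2)e$.

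Put $J_i=g_{i1}g_2-g_{i2}g_1$ for $i=1,2$. By Cramer's rule, one of the two indices satisfies
\[
v(J_i)\leq\min\{v(g_1),v(g_2)\}+(m-2)e\leq v(g_i)+(m-2)e.
\]
For this index, $dx\wedge dg_i\wedge dF\wedge du_3\wedge\dots\wedge du_M=\pm J_i\,dx\wedge du$. Lemma~\ref{lem:relative} gives
\[
v(J_i)+A_V(v)\geq A_U(v')+v(g_i)+v(F)+(M-2)e,
\]
and \eqref{eq:hyp} follows.

If $me>v(f)$, then $v(F)=v(f)$, and Lemma~\ref{lem:relative} gives $A_V(v)\geq A_U(v')+Me>v(f)$. If $me\leq v(f)$, then \eqref{eq:hyp} gives $A_V(v)\geq v(F)$, with equality only if $A_U(v')=v(f)/m=e$. Hence $(V,H)$ is lc.

Suppose that $v$ is an lc place. If $v'$ is nontrivial, then it is an lc place on $U$ and $e>0$, so $v$ has center $Z\times\{0\}$ with $Z\in\cS$. If $v'$ is trivial, then the center of $v$ dominates $U$. Since $df\neq0$, the divisor $H$ is smooth at the generic point of this center, so the center is a component of $H$. Conversely, let $v'$ be an lc place with center $Z$. Its monomial extension with $v(u_i)=A_U(v')$ for all $i$ has $A_V(v)=mA_U(v')=v(F)$ and center $Z\times\{0\}$.

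The divisor $H$ is reduced because the pair is lc. A codimension one component of its singular locus would be an lc center of codimension two in $V$, and there is no such center. So $H$ is normal. After a linear change of the $u_i$, the polynomial $F$ is monic in $u_1$. Every component of $H$ then surjects onto $U\times\A^{M-1}$, while the fiber of $H$ over a point of $Y\times\{0\}$ is a single point. Hence $H$ is irreducible.

For the last assertion we use inversion of adjunction for normal hypersurfaces in smooth varieties. It states that $\mld(\eta;H)=\mld(\eta;V,H)$ at every point $\eta\in H$ of codimension at least two, and it holds in every characteristic \cite[\S3]{IR17}. These log discrepancies are integers, so a minimal log discrepancy equal to zero is attained.
\end{proof}

\begin{corollary}\label{cor:sandwich}
Let $Y'\to Y$ be a universal homeomorphism of varieties with $Y'$ smooth. Then every point of $Y$ has an affine neighborhood $Y_0$ such that $(Y_0,\{Y_0\})$ is realizable. This neighborhood is also the only lc center of a normal lc hypersurface.
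\end{corollary}

\begin{proof}
Shrink $Y$ so that $Y'$ is cut out in an affine space by equations $g_1,\dots,g_c$ with $c\geq1$ and with independent differentials along $Y'$. The divisor $\sum\Div(g_i)$ has simple normal crossings near $Y'$ and weakly realizes $(Y',\{Y'\})$. Apply Lemma~\ref{lem:tie}, Theorem~\ref{thm:invariance} and Theorem~\ref{thm:hypersurface}.
\end{proof}

\section{Multiplier ideals}\label{sec:multiplier}

For a $\Q$-divisor $\Delta\geq0$ on a smooth variety $X$, the multiplier ideal $\cJ(X,\Delta)$ consists of the regular functions $h$ such that
\[
v(h)+A_X(v)>v(\Delta)
\]
for every divisorial $v$ with a center on $X$. This agrees with the usual definition whenever a log resolution exists. We work with ideals of polynomial rings. The same proof applies to their stalks.

\begin{theorem}\label{thm:multiplier}
A nonzero proper ideal $\fa\subseteq k[x_1,\dots,x_n]$ is integrally closed if and only if there are an integer $N$ and a $\Q$-divisor $\Delta\geq0$ on $\A^{n+N}=\Spec k[x,z]$ with $\cJ(\A^{n+N},\Delta)=(\fa,z_1,\dots,z_N)$.
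\end{theorem}

\begin{proof}
A multiplier ideal is defined by valuative inequalities, so its contraction to $k[x]$ is integrally closed. This gives one direction.

Suppose that $\fa$ is integrally closed. Put $X=\A^n$, and let $v_1,\dots,v_l$ be the Rees valuations of $\fa$, normalized to have value group $\mathbb{Z}$. They are divisorial, and
\[
\fa=\{h\in k[x] : v_i(h)\geq v_i(\fa)\text{ for all }i\}.
\]
Choose a power $q$ of $p$ with $q>A_X(v_i)$ for all $i$, and let $X'=\Spec k[x_1^{1/q},\dots,x_n^{1/q}]$. The isomorphism $k[X']\to k[X]$ given by $h\mapsto h^q$ multiplies values by $q$. Therefore
\[
A_{X'}(v_i)=A_X(v_i)/q<1.
\]
Let $\Gamma$ on $W=X\times\A^N_z$ represent $X'\to X$, and put $\fb=(\fa,z_1,\dots,z_N)$. By (R2), each $v_i$ extends to a divisorial valuation $w_i$ with
\[
w_i(\fb)=v_i(\fa),\qquad A_W(w_i)-w_i(\Gamma)<1.
\]
Choose a rational number $0<\varepsilon<1$ such that $A_W(w_i)-(1-\varepsilon)w_i(\Gamma)\leq1$ for all $i$.

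Let $f_1,\dots,f_m$ be linearly independent generators of $\fb$, all of degree at most $d$. Choose $M>md/\varepsilon$ and distinct scalars $c_1,\dots,c_M$, and put $g_j=\sum_r c_j^{r-1}f_r$. Any $m$ of the $g_j$ generate $\fb$. Define
\[
\Delta=(1-\varepsilon)\Gamma+\frac1M\sum_{j=1}^M\Div(g_j).
\]

Let $v$ be divisorial with a center on $W$. By (R1), $v(\Gamma)\leq A_W(v)$. Fewer than $m$ of the $g_j$ satisfy $v(g_j)>v(\fb)$. Each $g_j$ satisfies $v(g_j)\leq d\,A_W(v)$, because the log canonical threshold at a point is at least the reciprocal of the multiplicity \cite{Zhu17}. Hence
\[
v(\Delta)\leq(1-\varepsilon)A_W(v)+v(\fb)+\frac{md}{M}A_W(v)<A_W(v)+v(\fb).
\]
This proves that $\fb\subseteq\cJ(W,\Delta)$.

For the other inclusion it now suffices to show that no $h\in k[x]\smallsetminus\fa$ lies in $\cJ(W,\Delta)$. Choose $i$ with $v_i(h)\leq v_i(\fa)-1$. Since $w_i(g_j)\geq v_i(\fa)$ for all $j$,
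\[
w_i(h)+A_W(w_i)\leq v_i(\fa)+(1-\varepsilon)w_i(\Gamma)\leq w_i(\Delta).\qedhere
\]
\end{proof}

\subsection{Closing remarks on Theorems~\ref{main:invariance} and~\ref{main:multiplier}}\label{subsec:closing}
We record some explicit centers, and then check that Theorem~\ref{main:multiplier} is false in characteristic zero.

\begin{example}[Normal centers that are not log canonical]\label{ex:nonlc}
Let $f\in k[x_1,\dots,x_d]$ be a polynomial that is not a $p$-th power, and let $Y=\{z^p=f\}$. After extracting $p$-th roots of the $x_i$, the divisor $\frac1pY$ becomes a smooth hypersurface with coefficient one. By the proof of Theorem~\ref{thm:represent} and by Lemma~\ref{lem:descent}, the divisor
\[
\Delta=\frac1p\Div(z^p-f)+\frac2p\sum_{i=1}^d\sum_{j=1}^{p-1}\Div\big(w_{ij}^p-x_iy_{ij}^p\big)
\]
is lc on all of $\A^{(2p-1)d+1}$, and $Y\times\{0\}$ is a minimal lc center.

Take $f=x_1^\ell+x_2^\ell$ with $\ell\geq5$ prime to $p$. Then $Y$ is a normal graded Gorenstein surface with $a$-invariant $p\ell-\ell-2p>0$. So $(Y,B)$ is not lc for any boundary $B$. As $\ell$ varies, these surfaces all occur as minimal lc centers on the single variety $\A^{4p-1}$.
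\end{example}

\begin{example}[Normal centers that are not Cohen--Macaulay]\label{ex:nonCM}
Let $d\geq3$ and $\partial=\sum_{i=1}^dt_i^p\,\partial/\partial t_i$. Since $\partial^p=0$, this derivation defines an action of $\alpha_p$ on $\A^d$, and the action is free away from the origin. The quotient $Y$ is normal, and $(Y,\{Y\})$ is realizable by Theorem~\ref{thm:invariance}. If $Y$ had depth at least $3$ at the image $o$ of the origin, then $H^1(Y\smallsetminus\{o\},\cO)=0$. The $\mathbb{G}_a$-torsor induced by $\A^d\smallsetminus\{0\}\to Y\smallsetminus\{o\}$ would then be trivial. This would give a polynomial $h$ with $\partial h=1$, which is impossible at the origin. So the depth is $2$.
\end{example}

\begin{example}[Characteristic zero]\label{ex:LL}
The following is the argument of \cite{LL07}, applied to only some of the variables. Let $f,g\in\mathbb{C}[x_1,x_2,x_3]$ be cubic forms meeting in nine distinct points of $\mathbb{P}^2$. Then $(f,g)$ is radical, hence integrally closed. Suppose that $\cJ(\Delta)=(f,g,z_1,\dots,z_N)$, and put $\fc=(x_1,x_2,x_3)$. The Skoda complex \cite[\S9.6]{Laz04} shows that the Koszul maps
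\[
\cJ(\Delta,\fc)^{\oplus3}\longrightarrow\cJ(\Delta,\fc^2)^{\oplus3}\longrightarrow\cJ(\Delta,\fc^3)
\]
form an exact sequence. Write $f=\sum x_if_i$ and $g=\sum x_ig_i$ with $f_i$ and $g_i$ quadrics. The cycle $(g_if-f_ig)_i$ has entries in $\fc^2\cJ(\Delta)\subseteq\cJ(\Delta,\fc^2)$, so it is a boundary. Setting $z=0$ gives
\[
g_if-f_ig=\sum_jx_j(a_{ij}f+b_{ij}g)
\]
with $(a_{ij})$ and $(b_{ij})$ alternating. Hence $g$ divides $g_i-\sum_jx_ja_{ij}$. Taking the part of degree two and pairing it with $(x_i)$ yields $g=\sum x_ig_i=0$, a contradiction.
\end{example}

Each $p$-th root costs $2(p-1)$ variables in our construction. It therefore says nothing when $p$ is large compared with the ambient dimension. Theorem~\ref{main:invariance} also reduces the description of lc centers to a question about perfect schemes, which we answer only for curves.

\begin{question}
Do Kawamata's conclusions hold on smooth varieties of dimension $n$ once $p$ is large in terms of $n$? Which perfect schemes of dimension at least two are perfections of minimal lc centers on smooth varieties?
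\end{question}

\section{Colliding jets}\label{sec:jets}

To finish Theorem~\ref{main:centers} we need a restriction on lc centers. We use Zhu's extension to all characteristics of a theorem of Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM04}. Here $X_\ell$ denotes the scheme of $\ell$-jets of $X$.

\begin{theorem}[{\cite{Zhu17}}]\label{thm:Zhu}
Let $X$ be a smooth variety over $k$. If $C$ is an irreducible closed cylinder in the arc space that does not dominate $X$, then the order of vanishing $\ord_C$ along its generic arc is a divisorial valuation, and $\operatorname{codim}C\geq A_X(\ord_C)$. For every prime divisor $E$ over $X$, there is such a cylinder with $\ord_C=\ord_E$ and $\operatorname{codim}C=A_X(\ord_E)$.
\end{theorem}

The next lemma is standard in characteristic zero, where it follows from vanishing theorems \cite{Kaw97}. On a smooth variety one can instead let two jets collide.

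\begin{lemma}\label{lem:collide}
Let $(X,\Delta)$ be lc with $X$ smooth and $\Delta\geq0$. If $Z_1$ and $Z_2$ are lc centers through a closed point $x$, then there is an lc center $Z$ with $x\in Z\subseteq Z_1\cap Z_2$. Consequently, minimal lc centers are unibranch.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine of dimension $n$ and that $\Delta=\frac1m\Div(f)$. Let $\ord_{E_i}$ be an lc place with center $Z_i$, and put $a_i=A_X(\ord_{E_i})$. Fix $\ell\gg0$. By Theorem~\ref{thm:Zhu}, the closed set
\[
\{\gamma\in X_{\ell-1} : \gamma(0)\in Z_i,\ \ord_\gamma f\geq ma_i\}
\]
has an irreducible component $T_i$ of codimension at most $a_i$ that dominates $Z_i$. This component is stable under the reparametrizations $t\mapsto\lambda t$, including $\lambda=0$. It therefore contains the constant jets over a dense subset of $Z_i$, and hence the constant jet at $x$.

Let $J\to\A^1_\epsilon$ be the Weil restriction that parametrizes maps
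\[
\gamma\colon\Spec k[t]/\big(t^\ell(t-\epsilon)^\ell\big)\to X.
\]
Its fiber at $\epsilon=0$ is $X_{2\ell-1}$. Over $\epsilon\neq0$ it is $\mathbb{G}_m\times X_{\ell-1}\times X_{\ell-1}$. Let $W\subseteq J$ be the closure of $\mathbb{G}_m\times T_1\times T_2$. It is irreducible of dimension at least $2\ell n+1-a_1-a_2$, and it contains the constant map to $x$ for every $\epsilon$. The closed conditions
\[
\gamma(0)\in Z_1,\qquad\gamma(\epsilon)\in Z_2,\qquad f(\gamma)\equiv0\bmod t^{ma_1}(t-\epsilon)^{ma_2}
\]
hold on $W$.

Let $W_0$ be a component of the fiber of $W$ at $\epsilon=0$ that contains the constant jet at $x$. It has codimension at most $a_1+a_2$ in $X_{2\ell-1}$. By Theorem~\ref{thm:Zhu}, the cylinder over $W_0$ defines a divisorial valuation $v$ with
\[
A_X(v)\leq a_1+a_2\leq v(f)/m.
\]
So $v$ is an lc place. Its center contains $x$ and lies in $Z_1\cap Z_2$.

Finally, suppose that an lc center $Y$ is not unibranch at $x$. On some \'etale neighborhood of $x$, two components of the preimage of $Y$ meet. Both are lc centers, so their intersection contains an lc center. The closure of its image is an lc center of $(X,\Delta)$ properly contained in $Y$.
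\end{proof}

\begin{corollary}\label{cor:curves}
Let $y$ be a closed point of a reduced curve $Y$.
\begin{enumerate}
\item Suppose that $Y$ is irreducible. Some neighborhood of $y$ is a minimal lc center of an lc pair on a smooth variety if and only if $Y$ is unibranch at $y$.\label{curve:min}
\item Some \'etale neighborhood of $y$ is the non-klt locus of an lc pair on a smooth variety.\label{curve:all}
\end{enumerate}
\end{corollary}

\begin{proof}
In (\ref{curve:min}), necessity is Lemma~\ref{lem:collide}. If $Y$ is unibranch at $y$, then near $y$ its normalization is a universal homeomorphism from a smooth curve, and Corollary~\ref{cor:sandwich} applies.

For (\ref{curve:all}), pass to an affine \'etale neighborhood whose $r$ components are unibranch, contain $y$, and meet only there. By Corollary~\ref{cor:sandwich} we may assume that $r\geq2$. The seminormalization $Y'\to Y$ is a universal homeomorphism, and $Y'$ consists of $r$ smooth curves glued transversally at one point. After shrinking, $Y'$ is \'etale over the union of the coordinate axes in $\A^r_x$. After shrinking again, it is cut out over these axes by equations $h_1,\dots,h_c$ in variables $T_1,\dots,T_c$ with invertible Jacobian. The divisor $\sum\Div(x_i)+\sum\Div(h_j)$ on $\A^{r+c}$ has simple normal crossings near $Y'$. It weakly realizes $Y'$ together with its components and their common point. Lemma~\ref{lem:tie} and Theorem~\ref{thm:invariance} complete the proof.
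\end{proof}

\end{document}
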